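\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\C P^\infty}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BPR}{{BP_\R}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Fsum}{\sideset{}{^F}\sum}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
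\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The real Brown--Peterson homology ring of $\Omega^\rho S^{k\rho+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and a complete set of relations for the $RO(C_2)$-graded ring $\BPR_\bigstar\Omega^\rho S^{k\rho+1}$, for every $k\geq1$. For $k=1$ this solves all of the extension problems left open by Carrick, Guillou, and Petersen. As a first step, we determine the ring $BP_*\Omega^2S^{2k+1}$ at every prime. Its relations are given by a formal group sum, as conjectured by Ravenel.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable summands of $\Omega^2S^3$ are Brown--Gitler spectra, and Brown--Gitler spectra represent the functors of Dieudonn\'e theory. Goerss \cite{Goerss} used these facts to relate $E_*\Omega^2S^3$ to the Hopf ring of a ring spectrum $E$. The basic calculation in this subject is due to Ravenel \cite[Theorem~C]{Ravenel93}. He showed that $BP_*\Omega^2S^{2k+1}$ is free on $1$ and the bottom class $t$ over a ring of the form
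\[
 BP_*[y_1,y_2,\dots]/(r_1,r_2,\dots),
 \qquad
 r_n\equiv\sum_{i=0}^{n-1}v_iy_{n-i}^{p^i}\pmod{I^2},
\]
where $I=(p,v_1,v_2,\dots)$. He conjectured that the exact relations come from a formal group sum \cite[Conjecture~3.4]{Ravenel93}.

With an equivariant Dieudonn\'e theory in view, Carrick, Guillou, and Petersen \cite{CGP} studied the real Brown--Peterson homology of $\Omega^\rho S^{\rho+1}$, where $\rho=1+\sigma$ is the regular representation of $C_2$. Their main theorem describes what remains of this ring after passing to an associated graded twice, first for the Adams filtration and then for the filtration by powers of the Euler class $a=a_\sigma$. They found some hidden extensions and left the rest open, noting that the answer was unknown even nonequivariantly \cite[Remark~1.2]{CGP}.

In this paper we determine both rings. Let $F$ be the formal group law of $BP$, and let $v_0=p,v_1,v_2,\dots$ be the Araki generators. From now on, $r_n\in BP_*[y_1,\dots,y_n]$ denotes the polynomial defined by
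\begin{equation}\label{eq:rn}
 \Fsum_{n\geq1} r_nx^{p^n}
 \;=\;\Fsum_{i\geq0,\ j\geq1} v_iy_j^{p^i}x^{p^{i+j}}
 \;=\;[p]_F\Bigl(\Fsum_{j\geq1}y_jx^{p^j}\Bigr).
\end{equation}

\begin{maintheorem}[Section~\ref{sec:classical}]\label{thm:A}
Let $p$ be any prime and let $k\geq1$. There are classes $y_n$ of degree $2kp^n-2$ such that
\[
 BP_{2*}\Omega^2S^{2k+1}\cong BP_*[y_1,y_2,\dots]/(r_1,r_2,\dots)
\]
as $BP_*$-algebras, with $r_n$ given by \eqref{eq:rn}. Over this ring $BP_*\Omega^2S^{2k+1}$ is free on $1$ and $t$, where $t^2=y_1$ if $p=2$ and $t^2=0$ if $p$ is odd.
\end{maintheorem}

Now let $p=2$. By Hu and Kriz \cite{HK}, the coefficient ring $\BPR_\bigstar$ is the $\Z_{(2)}$-subalgebra of
\begin{equation}\label{eq:ambient}
 BP_*[a,u^{\pm2}]/(a^{2^{q+1}-1}v_q\mid q\geq0)
\end{equation}
generated by $a$ and the classes $u^mv_q$ with $2^{q+1}\mid m$. Here $|a|=-\sigma$, $|u|=1-\sigma$, and $|v_q|=(2^q-1)\rho$. Thus if a polynomial $f$ has coefficients in $I_n=(v_0,\dots,v_{n-1})$ and $2^n\mid m$, then $u^mf$ has coefficients in $\BPR_\bigstar$. We can write
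\[
 r_n=v_{n-1}y_1^{2^{n-1}}+s_n,
\]
where $s_n$ has coefficients in $I_{n-1}$ and $s_1=0$. For $n\geq1$ and $m$ a nonzero multiple of $2^n$, set
\[
 \theta_{n,m}=a^{2^{q+1}-2^n}\cdot u^{m-2^q}v_q\in\BPR_\bigstar,
\]
where $2^q$ is the largest power of $2$ dividing $m$. Set $\theta_{n,0}=0$. Our main result is the following.

\begin{maintheorem}[Section~\ref{sec:ring}]\label{thm:B}
Let $k\geq1$. There are classes $t$ of degree $(k-1)\rho+1$ and $y_n$ of degree $(2^nk-1)\rho$ such that $\BPR_\bigstar\Omega^\rho S^{k\rho+1}$ is the quotient of the polynomial algebra $\BPR_\bigstar[t,y_1,y_2,\dots]$ by the relations
\begin{align}
 u^mr_n&=\theta_{n,m}\,t^{2^n},\tag{I}\label{rel:I}\\
 (u^{m-2^n}v_{n-1})\,t^{2^n}+u^{m-2^{n-1}}s_n&=\theta_{n,m}\,y_1^{2^{n-1}},\tag{II}\label{rel:II}
\end{align}
for all $n\geq1$ and all $m\in2^n\Z$.
\end{maintheorem}

The case $m=0$ of \eqref{rel:I} is the nonequivariant relation $r_n=0$. The other relations contain extensions of unbounded length. For example, every power $t^l$ with $l\geq2$ has additive order exactly $4$, although its restriction has order $2$, and the $a$-adic filtration of $2t^l$ tends to infinity with $l$ (Corollary~\ref{cor:order}). Section~\ref{sec:tables} lists the first relations and recovers from them the two explicit extensions found in \cite{CGP}.

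The proof of Theorem~\ref{thm:B} rests on an additive description of the ring. We state it for $k=1$, since the other cases differ only in grading. For $q\geq1$, let $T_q$ be a set of monomials in $v_q,v_{q+1},\dots$ and $y_1,y_2,\dots$ forming an $\F_2$-basis of $BP_{2*}(\Omega^2S^3)/(I_q,y_1^{2^q})$.

\begin{maintheorem}[Section~\ref{sec:topcouple}]\label{thm:C}
Let $R=\BPR_\bigstar\Omega^\rho S^{\rho+1}$. Restriction identifies $R/aR$ with the $BP_*$-subalgebra of $BP_*(\Omega^2S^3)[u^{\pm1}]$ generated by $t$, the $y_n$, and the $u^mv_q$ with $2^{q+1}\mid m$. The ideal $aR$ is an $\F_2$-vector space. It has a basis consisting of the monomials in $a,t,y_1,y_2,\dots$ that involve $a$, together with the elements
\[
 a^i\,(u^mv_q)\,t^l\mu,
\]
where $q\geq1$, $\ 1\leq i\leq2^{q+1}-2$, $\ 2^{q+1}\mid m$, $\ 0\leq l<2^{q+1}$, and $\mu\in T_q$.
\end{maintheorem}

\begin{rmk}
Theorem~\ref{thm:C} differs from the literal statement of \cite[Corollary~9.12]{CGP}. The generators are the same, but the $a$-torsion relations have to be imposed after passing to a subalgebra, not before. The difference is visible on the class $av_1y_1t^2$; see Remark~\ref{rmk:correction}. We therefore recompute the Bockstein spectral sequence of \cite{CGP}, starting from the $E_1$-page and the permanent cycles found there.
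\end{rmk}

\begin{rmk}
The right side of \eqref{eq:rn} has the shape of the main relation of Ravenel and Wilson \cite{RW}, and the idea of passing between that relation and $\Omega^2S^3$ through Dieudonn\'e modules is due to Goerss \cite{Goerss}. The additional step in our proof of Theorem~\ref{thm:A} is Proposition~\ref{prop:grouplike}, which produces classes adapted to the Pontryagin product. The extensions in \cite{CGP} were obtained from the Massey products of Beaudry, Hill, Shi, and Zeng \cite{BHSZ}. We use the transfer instead, together with a degree count.
\end{rmk}

\section{Notation}

\begin{itemize}
\item Spectra are localized at $p$, and $p=2$ in all equivariant statements. We write $H_*$ for mod $p$ homology.
\item $P=BP_*[y_1,y_2,\dots]$, where $y_n$ has degree $2p^n-2$ and \emph{weight} $p^n$. We set $I_0=0$.
\item $M=BP_{2*}\Omega^2S^3$, $\ \Pi=\BPR_\bigstar$, and $R=\BPR_\bigstar\Omega^\rho S^{\rho+1}$.
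\item We write elements of $RO(C_2)$ as $j\rho+c$ and call $c$ the \emph{coweight}. Thus $|a|=-\rho+1$ and $|u|=-\rho+2$.
\item Products are formed using $S^{j\rho+c}=(S^\rho)^{\wedge j}\wedge S^c$. With this convention restriction is multiplicative. The symmetry of $S^\rho\wedge S^\rho$ acts as $1$ on $\BPR$, and the classes of odd coweight in $\Pi$ are killed by $2$, so $\Pi$ is central in $R$.
\item The $RO(C_2)$-graded underlying homotopy of $\BPR\wedge\Omega^\rho S^{\rho+1}_+$ is the ring $R^e=BP_*(\Omega^2S^3)[u^{\pm1}]$. We place $M_{2j}$ in degree $j\rho$ and $t$ in degree $1$. In this grading the relation $t^2=y_1$ reads $t^2=uy_1$.
\item $\nu(m)$ is the $2$-adic valuation of a nonzero integer $m$.
\end{itemize}

\section{Background}

\subsection{Curves}\label{sec:curves}
A curve over a $BP_*$-algebra is a power series without constant term. Curves form a group under $+_F$, and each is uniquely a formal sum $\sum^Fc_wx^w$. A curve is $p$-typical if $c_w=0$ unless $w$ is a power of $p$. Deleting the other terms is Cartier's idempotent, which is an endomorphism of the group of curves (see \cite[Appendix~A2]{Ravenel86}). In particular the $p$-typical curves form a subgroup. Since $[p]_F(x)=\sum^Fv_ix^{p^i}$, formula \eqref{eq:rn} makes sense.

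\begin{lem}\label{lem:rn}
The polynomial $r_n$ has degree $2p^n-2$ and weight $p^n$, and:
\begin{enumerate}
\item $r_n-py_n$ lies in $BP_*[y_1,\dots,y_{n-1}]$.
\item $r_n\equiv\sum_{i<n}v_iy_{n-i}^{p^i}$ modulo $I^2$.
\item Let $h\geq0$ and $j\geq1$. Modulo $(I_h,y_1,\dots,y_{j-1})$, we have $r_n\equiv0$ for $n<h+j$, and $r_{h+j}\equiv v_hy_j^{p^h}$.
\end{enumerate}
\end{lem}

\begin{proof}
Homogeneity is clear. Items (1) and (3) follow by comparing leading terms in \eqref{eq:rn}. For (2), a formal sum of terms with coefficients in $I$ agrees with the ordinary sum modulo $I^2$.
\end{proof}

\subsection{The Snaith splitting}\label{sec:snaith}
For a $C_2$-connected space $Y$, the ring spectrum $\Sigma^\infty_+\Omega^\rho\Sigma^\rho Y$ is the free $E_\rho$-algebra on $\Sigma^\infty Y$; see \cite[Chapter~VII]{LMS} and \cite[Theorem~5.1]{BW}. It is therefore the wedge of the spectra
\[
 D^\rho_wY=\Sigma^\infty\,\mathrm{Conf}_w(\rho)_+\wedge_{\Sigma_w}Y^{\wedge w},\qquad w\geq0,
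\]
and the product adds weights. We write $D_w$ for the nonequivariant summand of weight $w$ in $\Sigma^\infty_+\Omega^2S^3$. It is finite, and it is rationally trivial for $w\geq2$. So $M$ is finite in each degree and positive weight.

\begin{lem}\label{lem:regrade}
There is an isomorphism of $\Pi$-algebras $R\cong\BPR_\bigstar\Omega^\rho S^{k\rho+1}$ that raises degrees in weight $w$ by $(k-1)w\rho$. At every prime there is an isomorphism of $BP_*$-algebras $BP_*\Omega^2S^3\cong BP_*\Omega^2S^{2k+1}$ that raises degrees in weight $w$ by $2(k-1)w$.
\end{lem}

\begin{proof}
Let $V_w$ be the real permutation bundle on $\mathrm{Conf}_w(\rho)/\Sigma_w$. Then $D^\rho_wS^{(k-1)\rho+1}$ is the Thom spectrum of $V_w\oplus(V_w\otimes\C^{k-1})$, where $C_2$ acts on $\C$ by conjugation. The second summand is a Real vector bundle, so it has a $\BPR$-Thom class. The product is induced by bundle maps $V_i\times V_j\to V_{i+j}$. Thom classes are natural and multiplicative, so the Thom isomorphisms form a ring isomorphism. The nonequivariant proof is the same.
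\end{proof}

We may thus assume from now on that $k=1$.

\subsection{Ravenel's computation}
Put
\[
 \Mbar=\F_p[v_0,v_1,\dots,e_1,e_2,\dots]/(\bar r_1,\bar r_2,\dots),
 \qquad \bar r_n=\sum_{i<n}v_ie_{n-i}^{p^i}.
\]
Here $v_i$ has Adams filtration $1$, and $e_n$ has filtration $0$, degree $2p^n-2$, and weight $p^n$.

\begin{thm}[{\cite[Theorems~C and~3.3]{Ravenel93}}]\label{thm:ravenel}
The Adams spectral sequence for $BP_*\Omega^2S^3$ collapses at $E_2$, and $E_2$ is the free $\Mbar$-module on $1$ and $t$. Hence $\gr M\cong\Mbar$ as rings, and $BP_*\Omega^2S^3$ is free over $M$ on $1$ and $t$.
\end{thm}

The summand $D_p$ is the Moore spectrum $\Sigma^{2p-2}S/p$. If $p=2$, its bottom class is $t^2$, as one sees in $H_*\Omega^2S^3$. If $p$ is odd, then $t^2=0$ by graded commutativity.

\subsection{Brown--Gitler spectra}
Graded connected bicommutative Hopf algebras over $\F_p$ form an abelian category. Let $\cD_{2w}$ be the degree $2w$ part of Schoeller's Dieudonn\'e functor on this category \cite{Schoeller,GLM,Goerss}, and let $\Ind_nH$ denote the indecomposables of $H$ in degree $n$. The functor $\cD_{2w}$ is exact, and it vanishes on Hopf algebras that are trivial in degrees $1,\dots,2w$. If all $p$th powers in the augmentation ideal of $H$ vanish, then $\cD_{2w}H\cong\Ind_{2w}H$ naturally.

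For a connected pointed space $X$ and $w\geq1$, put
\[
 \Phi_w(X)=\pi_{2pw}(D_{pw}\wedge X).
\]

\begin{thm}[\cite{GLM,HunterKuhn}]\label{thm:BG}
There is a natural isomorphism
\[
 \Phi_w(X)\cong\cD_{2w}H_*(\Omega^\infty\Sigma^\infty X).
\]
\end{thm}

This combines two results. Goerss, Lannes, and Morel \cite{GLM} show that $\cD_{2w}H_*\Omega^\infty E\cong\pi_{2w}(B\wedge E)$ for spectra $E$. Here $B$ is the Brown--Gitler spectrum whose $2w$-dual has as cohomology the unstable injective hull of $\tilde H^*S^{2w}$. The equivalence $D_{pw}\simeq\Sigma^{2(p-1)w}B$ is due to Brown and Peterson \cite{BrownPeterson} at $p=2$. At all primes it is due to Hunter and Kuhn \cite{HunterKuhn}, who completed earlier work of R.~Cohen.

\subsection{The coefficients of $\BPR$}
We use the description of $\Pi$ as a subring of \eqref{eq:ambient}, and the fact that $\BPR$ is Borel complete. Both are due to Hu and Kriz \cite{HK}; see also \cite[Appendix~A]{GM}. The ring $\Pi$ is a finitely generated $\Z_{(2)}$-module in each degree, and it vanishes in coweights $-1$ and $-2$.

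The cofiber sequence ${C_2}_+\to S^0\to S^\sigma$ gives a long exact sequence
\begin{equation}\label{eq:les}
 \cdots\to R_{\bigstar+\sigma}\xrightarrow{\ a\ }R_\bigstar\xrightarrow{\ \res\ }R^e_\bigstar\xrightarrow{\ \partial\ }R_{\bigstar+\sigma-1}\to\cdots,
\end{equation}
where $\partial x=\tr(u^{-1}x)$. Its weight $0$ part is the corresponding sequence for $\Pi$. We write $\tau_m=\partial(u^m)\in\Pi$. These transfers are well known, and we recall how to find them.

\begin{lem}\label{lem:tau}
We have $\tau_0=0$. If $m\neq0$ and $q=\nu(m)$, then $\tau_m=a^{2^{q+1}-2}\cdot u^{m-2^q}v_q$.
\end{lem}

\begin{proof}
The class $\tau_0$ has coweight $-2$, so it vanishes. Let $m\neq0$. By exactness, $\tau_m$ generates the kernel of $a$ in its degree. The stated class is a nonzero element of that kernel. If $m$ is even, the coweight $2m-2$ is not divisible by $4$. The whole group then consists of multiples of $a$, so the kernel has order $2$. If $m$ is odd, both classes restrict to $2u^{m-1}$, so they agree.
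\end{proof}

\section{The $BP_*$-algebra $BP_*\Omega^2S^3$}\label{sec:classical}

In this section $p$ is any prime. We first reduce Theorem~\ref{thm:A} to the construction of a single curve.

\begin{defn}
A sequence $y_1,y_2,\dots$ in $M$ is \emph{admissible} if $y_n$ has degree $2p^n-2$ and weight $p^n$, if $y_1\neq0$, and if $[p]_F\bigl(\sum^Fy_nx^{p^n}\bigr)=0$.
\end{defn}

\begin{prop}\label{prop:admissible}
Any admissible sequence defines an isomorphism
\[
 P/(r_1,r_2,\dots)\longrightarrow M.
\]
\end{prop}

\begin{proof}
The map is defined by \eqref{eq:rn}. A monomial in the $e_i$ with $f$ factors and weight $w$ has degree $2w-2f$. Hence the image of $y_n$ in Adams filtration $0$ is $c_ne_n$ for some $c_n\in\F_p$, and $c_1\neq0$. By Lemma~\ref{lem:rn}(2), the relation $r_n=0$ gives
\[
 \sum_{i<n}c_{n-i}\,v_ie_{n-i}^{p^i}=0\quad\text{in }\Mbar.
\]
The same count of degrees shows that the only relations of $\Mbar$ in this degree, weight, and filtration are the scalar multiples of $\bar r_n$. Since $c_1\neq0$, it follows that $c_n\neq0$. So the map is onto, by Theorem~\ref{thm:ravenel}.

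It is an isomorphism in weight $0$. Fix a degree and a positive weight. The source is then a finitely generated $\Z_{(p)}$-module on which the $I$-adic filtration is separated. By Lemma~\ref{lem:rn}(2), its associated graded is a quotient of the corresponding part of $\Mbar$, which has the same finite order as the target. So the map is also injective.
\end{proof}

The curve will come from classes in $\Phi_w(\CP)$.

\begin{lem}\label{lem:filtration}
The functor $\Phi_w$ has a finite filtration, natural for maps of connected pointed spaces, whose quotients are direct sums of functors $\tilde H_i(-)$. If a map of such spaces is zero on $\tilde H_*$, then it is zero on $\Phi_w$.
\end{lem}

\begin{proof}
Let $H=H_*(\Omega^\infty\Sigma^\infty X)$. This is the free graded commutative algebra on the classes $Q^Jx$, where $x$ runs over a basis of $\tilde H_*X$ and $Q^J$ runs over a set of Dyer--Lashof monomials depending only on $|x|$ \cite[I.4]{CLM}. The operations are linear and natural. So each $\Ind_nH$ is naturally a direct sum of groups $\tilde H_iX$.

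Filter $H$ by the Hopf subalgebras $H^{(j)}$ of $p^j$th powers. By Theorem~\ref{thm:BG} and exactness, this gives a finite filtration of $\Phi_w(X)$ with quotients
\[
 \cD_{2w}\bigl(H^{(j)}/\!/H^{(j+1)}\bigr)\cong\Ind_{2w}H^{(j)}.
\]
The last group is zero unless $p^j\mid2w$. In that case the $p^j$th power map identifies it with $\Ind_{2w/p^j}H$. This proves the first claim. A map that is zero on $\tilde H_*$ kills every $Q^Jx$. It therefore induces the zero morphism of Hopf algebras, which proves the second.
\end{proof}

The Pontryagin product gives associative pairings
\[
 \times\colon\Phi_i(X)\otimes\Phi_j(Y)\to\Phi_{i+j}(X\wedge Y).
\]
For $\xi\in\widetilde{BP}{}^{2i}(X)$ and $\beta\in\Phi_w(X)$, let $\langle\xi,\beta\rangle\in BP_{2pw-2i}D_{pw}\subset M$ be the image of $\beta$ under $\xi$. Let $x\in\widetilde{BP}{}^2(\CP)$ be the orientation, and let $\Delta$ be the reduced diagonal.

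\begin{prop}\label{prop:grouplike}
There are classes $\beta_w\in\Phi_w(\CP)$ for $w\geq1$ such that $\langle x,\beta_1\rangle\neq0$ and
\[
 \Delta_*\beta_w=\sum_{0<i<w}\beta_i\times\beta_{w-i}.
\]
\end{prop}

\begin{proof}
Write $X=\CP$ and $\delta=(\Delta\wedge1)_*-(1\wedge\Delta)_*$. We claim that
\[
 \Phi_w(X)\xrightarrow{\ \Delta_*\ }\Phi_w(X\wedge X)\xrightarrow{\ \delta\ }\Phi_w(X\wedge X\wedge X)
\]
is exact. The composite is zero, so by Lemma~\ref{lem:filtration} it is enough to check exactness with $\tilde H_{2n}$ in place of $\Phi_w$. Let $\alpha_i\in H_{2i}X$ be dual to the $i$th power of the generator. For $i,j,l>0$ with sum $n$, the coefficient of $\alpha_i\otimes\alpha_j\otimes\alpha_l$ in $\delta\bigl(\sum_h c_h\,\alpha_h\otimes\alpha_{n-h}\bigr)$ is $c_{i+j}-c_i$. So the kernel of $\delta$ is spanned by $\Delta_*\alpha_n$, which proves the claim.

Let $\beta_1$ be the bottom cell of $D_p\wedge X$. Then $\langle x,\beta_1\rangle$ generates $BP_{2p-2}D_p=\Z/p$, and $\Delta_*\beta_1=0$ by connectivity. Suppose that $\beta_1,\dots,\beta_{w-1}$ have been chosen. Both $(\Delta\wedge1)_*$ and $(1\wedge\Delta)_*$ send $\sum\beta_i\times\beta_{w-i}$ to $\sum_{i+j+l=w}\beta_i\times\beta_j\times\beta_l$. The claim now provides $\beta_w$.
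\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define
\[
 \phi\colon\widetilde{BP}{}^*(\CP)\to M[[s]],\qquad\phi(\xi)=\sum_{w\geq1}\langle\xi,\beta_w\rangle s^w.
\]
This map is $BP_*$-linear. It is continuous because each $\beta_w$ comes from a finite skeleton, and it is multiplicative by Proposition~\ref{prop:grouplike}. Put $b(s)=\phi(x)$, so that $[p]_F(b(s))=\phi([p]_F(x))$.

The class $[p]_F(x)$ is $g^*x$, where $g\colon\CP\to\CP$ is the $p$th power map. This map is zero on $\tilde H_*$, so $g_*\beta_w=0$ by Lemma~\ref{lem:filtration}. Therefore $\langle g^*x,\beta_w\rangle=0$ for all $w$, that is,
\[
 [p]_F(b(s))=0.
\]

Write $b(s)=\sum^Fc_ws^w$. Then $c_w$ has degree $2pw-2$ and weight $pw$, and $c_1\neq0$. Cartier's idempotent is additive, so $\sum^Fc_{p^i}s^{p^i}$ is also killed by $[p]_F$. Substituting a $p$th power for $s$, we see that the sequence $y_n=c_{p^{n-1}}$ is admissible. The theorem follows from Proposition~\ref{prop:admissible}, Theorem~\ref{thm:ravenel}, and Lemma~\ref{lem:regrade}.
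\end{proof}

\section{The $a_\sigma$-Bockstein spectral sequence}\label{sec:BSS}

From now on $p=2$, and we fix an admissible sequence. We will run one Bockstein calculation twice. The first time, on the Adams $E_2$-term, it shows that the $y_n$ lift to $R$. The second time it computes $R$ itself.

Accordingly, let $N$ denote either $M$ or $\Mbar$. In the second case we write $y_n$ for $e_n$. The algebraic input is the following lemma, whose proof is postponed to Section~\ref{sec:proof}.

\begin{lem}\label{lem:ann}
For $n\geq0$, the annihilator of $v_n$ in $N/I_n$ is $(y_1^{2^n})$, and the annihilator of $y_1^{2^n}$ is $(v_n)$.
\end{lem}

\subsection{The general calculation}
Consider an exact couple
\[
 A\xrightarrow{\ a\ }A\xrightarrow{\ j\ }E\xrightarrow{\ \partial\ }A,
\]
graded by $RO(C_2)$ and by weight. Put $Z=j(A)$ and $B_r=j(\ker a^r)$. The derived couples have pages $E^r=\partial^{-1}(a^{r-1}A)/B_{r-1}$, the image of $d^r$ is $B_r/B_{r-1}$, and
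\begin{equation}\label{eq:gr}
 a^iA/a^{i+1}A\cong Z/B_i.
\end{equation}
We assume the following.
\begin{enumerate}[(H1)]
\item $E=N[u^{\pm1},t]/(t^2-uy_1)$, the map $j$ is a ring map, $a$ is a central element of $A$, and $\partial$ is $A$-linear up to sign.
\item $Z$ contains $N$ and $t$.
\item If $\nu(m)=q$, then $u^m$ survives to $E^{2^{q+1}-1}$, where its differential is $\pm u^{m-2^q}v_q$.
\item In each weight, the tower $\cdots\xrightarrow{a}A\xrightarrow{a}A$ has limit zero.
\end{enumerate}

\begin{prop}\label{prop:couple}
Under these hypotheses, $Z$ is generated over $N$ by $t$ and the classes $u^mv_q$ with $2^{q+1}\mid m$. Let $J_n\subset Z$ be the ideal generated by these classes $u^mv_q$ with $q<n$.
\begin{enumerate}
\item $J_{q+1}/J_q$ is free over $N/(I_q,y_1^{2^q})$ on the classes $(u^mv_q)t^l$ with $2^{q+1}\mid m$ and $0\leq l<2^{q+1}$. Moreover $Z/\bigcup_nJ_n=\F_2[t,y_1,y_2,\dots]$.
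\item $B_i=J_n$ for $2^n-1\leq i\leq2^{n+1}-2$. Equivalently,
\[
 \gr_aA\cong Z[a]\big/\bigl(a^{2^{q+1}-1}\cdot u^mv_q\ \big|\ q\geq0,\ m\in2^{q+1}\Z\bigr).
\]
\item The $a$-adic filtration of $A$ is finite in each degree and weight, and $A$ vanishes in coweights $-1$ and $-2$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that for $2^n\leq r<2^{n+1}$ the page $E^r$ is free over $N/I_n$ on the classes
\[
 u^mt^l,\qquad 2^n\mid m,\quad 0\leq l<2^{n+1}.
\]
For $r=1$ this is (H1). Suppose that it holds for $r=2^n$. The differentials are $Z$-linear up to sign. So by (H2) and (H3) they vanish until $r=2^{n+1}-1$. That page is the direct sum of the complexes
\[
 (N/I_n)\,u^{m+2^n}t^l\xrightarrow{\ \pm v_n\ }(N/I_n)\,u^mt^l,\qquad2^{n+1}\mid m,\quad0\leq l<2^{n+1}.
\]
The cokernel is free over $N/I_{n+1}$ on $u^mt^l$. By Lemma~\ref{lem:ann}, the kernel is free over $N/I_{n+1}$ on
\[
 y_1^{2^n}u^{m+2^n}t^l=u^mt^{l+2^{n+1}},
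\]
and the image is free over $N/(I_n,y_1^{2^n})$ on $u^mv_nt^l$. This proves the claim and identifies each $B_r/B_{r-1}$. Since the $B_r$ are ideals of $Z$, we obtain (2) and the first half of (1).

Now fix a degree and a weight $w$. The exponent $l$ is at most $w$, and $u^mt^l$ has coweight $2m+l$. So for large $n$ only $m=0$ contributes to $E^{2^n}$, and this page agrees with $\F_2[t,y_1,y_2,\dots]$ in the given degree and weight. All of these classes lie in $Z$. This proves the rest of (1) and the statement about generators.

By \eqref{eq:gr}, the group $a^iA/a^{i+1}A$ is spanned over $N$ by the classes $a^it^l$ and by the classes $a^i(u^mv_q)t^l$ with $i\leq2^{q+1}-2$ and $l<2^{q+1}$. Let $c$ be the coweight of such a class. For the first kind, and for the second kind with $m\geq0$, we have $c\geq i\geq0$. If $m<0$, then
\[
 c\leq i+l-2^{q+2}\leq\min(-3,\ l-i-4).
\]
Thus $c\neq-1,-2$, and in weight $w$ we always have $i\leq w+|c|$. In particular, the images in the tower of (H4) stabilize in every degree. Any infinitely $a$-divisible element therefore lifts to the limit, and so is zero. This proves (3).
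\end{proof}

\subsection{The Borel Adams $E_2$-term}
The Borel Adams spectral sequence \cite[(9.1)]{CGP} has $E_2$-term
\[
 A=\Ext_{\mathcal{E}^h_\bigstar}\bigl(\mathbf{H}^h_\bigstar,\mathbf{H}^h_\bigstar\Omega^\rho S^{\rho+1}\bigr),
\]
where $\mathbf{H}^h$ is Borel mod $2$ homology and $\mathcal{E}^h_\bigstar$ is the quotient of its dual Steenrod algebra by the classes $\xi_i$. We grade $A$ by stems and work one weight at a time. The cobar complex is $a$-torsion free and $a$-complete, so reduction modulo $a$ gives an exact couple satisfying (H4). Hypothesis (H1) holds with $N=\Mbar$ by \cite[Proposition~9.3]{CGP}. Hypothesis (H2) is contained in \cite[Corollary~9.9]{CGP}: the $v_n$ come from $\BPR$, while $t$ and the $e_n$ are comodule primitives. Hypothesis (H3) follows by the Leibniz rule from the differentials for $\BPR$ \cite[Theorem~4.7]{LSWX}, recalled in \cite[Proposition~9.7]{CGP}. So Proposition~\ref{prop:couple} applies.

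\begin{rmk}\label{rmk:correction}
In \cite[Corollary~9.12]{CGP}, the ring $\gr_aA$ is described as a subalgebra of $E[a]/(a^{2^{q+1}-1}v_q\mid q\geq0)$. That subalgebra is a proper quotient of the ring in Proposition~\ref{prop:couple}(2). Indeed, in $E[a]/(av_0)$ one has
\[
 av_1e_1t^2=au\,v_1e_1^2=au\,v_0e_2=0.
\]
But $u$ does not lie in $Z$, so this calculation cannot be made in $Z[a]$. The class $v_1e_1t^2$ is nonzero in $J_2/J_1$, and so $av_1e_1t^2\neq0$ in $\gr_aA$. The list of generators in \cite{CGP} is unaffected. So is \cite[Proposition~10.3]{CGP}, whose first assertion we now recover.
\end{rmk}

\begin{cor}\label{cor:lift}
Restriction is an isomorphism $R_{*\rho}\to M$.
\end{cor}

\begin{proof}
The spectrum $D^\rho_wS^1$ is finite. Hence $\BPR\wedge D^\rho_wS^1$ is Borel complete and has finitely generated homotopy groups. The Borel Adams spectral sequence converges to their $2$-completions. By Proposition~\ref{prop:couple}(3), it follows that $R$ vanishes in coweights $-1$ and $-2$. These are the coweights of $j\rho+\sigma$ and $j\rho+\sigma-1$, so the result follows from \eqref{eq:les}.
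\end{proof}

\subsection{The homotopy groups}\label{sec:topcouple}
We write $y_n$ also for its unique lift to $R_{*\rho}$, and $t\in R_1$ for the class of $D_1^\rho S^1=S^1$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Consider the exact couple \eqref{eq:les}, with $N=M$. Hypotheses (H1)--(H4) hold by Theorem~\ref{thm:A}, Corollary~\ref{cor:lift}, Lemma~\ref{lem:tau}, and Borel completeness, respectively. Proposition~\ref{prop:couple} identifies $R/aR=Z$. It also shows that the listed elements project to a basis of $\bigoplus_{i\geq1}a^iR/a^{i+1}R$. Since $2a=0$ and the filtration is finite, they form a basis of $aR$.
\end{proof}

We record a consequence of Lemma~\ref{lem:rn}(3) that will be used to recognize basis elements. All defining relations of $M/(I_q,y_1^{2^q})$ over $BP_*/I_q$ have weight at least $2^{q+1}$. Hence
\begin{equation}\label{eq:lowweight}
 T_q\text{ contains every monomial in }v_q,v_{q+1},\dots,y_1,y_2,\dots\text{ of weight}<2^{q+1}.
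\end{equation}

\begin{cor}\label{cor:comm}
The ring $R$ is commutative, and it is generated over $\Pi$ by $t$ and the $y_n$.
\end{cor}

\begin{proof}
Generation follows from Theorem~\ref{thm:C}. The $y_n$ commute with one another by Corollary~\ref{cor:lift}. The commutator $ty_n-y_nt$ restricts to zero, so it is $a$ times a class of coweight $0$ and odd weight. Such a class vanishes, because $M$ lies in even weights.
\end{proof}

\section{Hidden extensions}\label{sec:extensions}

The two sides of \eqref{rel:I} and \eqref{rel:II} lie in very small groups. We first identify these groups, and then compare the two sides by means of the transfer.

Throughout this section, $n\geq1$ and $2^n\mid m$. Put $\kappa_{1,m}=0$, and for $n\geq2$ put
\[
 \kappa_{n,m}=a^{2^n-2}\,(u^{m-2^n}v_{n-1})\,t^2\,v_{n-1}y_1^{2^{n-1}-1}.
\]
For $h$ divisible by $2^{n-1}$, let $G(n,h)$ be the group of elements of $aR$ that have weight $2^n$, have degree $|u^hy_n|=(2^n-1-h)\rho+2h$, and are killed by $a^{2^n-1}$.

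\begin{lem}\label{lem:degree}
The group $G(n,m)$ is spanned by $\theta_{n,m}t^{2^n}$. The group $G(n,m-2^{n-1})$ is spanned by $\theta_{n,m}y_1^{2^{n-1}}$ and $\kappa_{n,m}$.
\end{lem}

\begin{proof}
Multiplication by $a$ sends each basis element of Theorem~\ref{thm:C} to zero or to another basis element, and no two go to the same basis element. So $G(n,h)$ is spanned by the basis elements it contains. These have the form $a^i(u^gv_q)t^l\mu$ with
\[
 i>0,\qquad 2^{q+1}-2^n\leq i\leq2^{q+1}-2,\qquad2^{q+1}\mid g,\qquad 0\leq l<2^{q+1}.
\]
The monomial $\mu$ has weight $2^n-l\geq0$. Let $d\rho$ be its degree. Comparing degrees gives
\[
 i+l=2(h-g),\qquad d=2^n-2^q+\tfrac12(i-l).
\]
Thus $i+l$ is divisible by $2^{\min(n,q+2)}$. Since $0<i+l<2^{q+2}$, we must have $q\geq n-1$ and $2^n\mid i+l$. As $2^{q+1}-2^n\leq i+l<2^{q+1}+2^n$, there are two cases.

\textbf{Case 1:} $i+l=2^{q+1}-2^n$. Then $l=0$, $q\geq n$, and $h+2^{n-1}=g+2^q$. The monomial $\mu$ has weight $2^n$ and $d=2^{n-1}$. This is the least possible degree in that weight, and it forces $\mu=y_1^{2^{n-1}}$. So $h+2^{n-1}$ is divisible by $2^n$, and the basis element is $\theta_{n,h+2^{n-1}}y_1^{2^{n-1}}$.

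\textbf{Case 2:} $i+l=2^{q+1}$. Then $l\geq2$, $h=g+2^q$, and $d=2^n-l$ equals the weight of $\mu$. If $\mu=1$, then $l=2^n$ and $q\geq n$. So $2^n\mid h$, and the basis element is $\theta_{n,h}t^{2^n}$.

Suppose instead that $\mu\neq1$, and let $f$ be the number of factors $y_j$ in $\mu$. Each such factor contributes one less to $d$ than to the weight. So the factors $v_j$ contribute exactly $f$ to $d$, and there is at least one of them. This gives
\[
 2^{n-1}-1\leq2^q-1\leq f\leq\tfrac12(2^n-l)\leq2^{n-1}-1.
\]
Equality holds throughout. Hence $q=n-1$, $l=2$, and $\mu=v_{n-1}y_1^{2^{n-1}-1}$. So $h+2^{n-1}$ is divisible by $2^n$, and the basis element is $\kappa_{n,h+2^{n-1}}$.
\end{proof}

Since $\res(t^2)=uy_1$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
 \tau_h\,t^2=\tau_{h+1}\,y_1\qquad\text{for all }h\in\Z.
\end{equation}
No sign arises, because $2y_1=0$. Let $\Delta_{n,m}\in R$ denote the left side of \eqref{rel:II} minus the right side.

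\begin{prop}\label{prop:relations}
For any admissible sequence, the relations \eqref{rel:I} hold in $R$. For each $n$ there is an $\epsilon_n\in\{0,1\}$ such that $\Delta_{n,m}=\epsilon_n\kappa_{n,m}$ for all $m$.
\end{prop}

\begin{proof}
The left sides of \eqref{rel:I} and \eqref{rel:II} restrict to $u^mr_n$ and $u^{m-2^{n-1}}r_n$, which vanish in $R^e$. They are therefore divisible by $a$. They are killed by $a^{2^n-1}$, as is every $u^gv_q$ with $q<n$. So they lie in $G(n,m)$ and $G(n,m-2^{n-1})$, respectively.

Multiply by $a^{2^n-2}$. This kills $\kappa_{n,m}$ and the terms involving $s_n$. By Lemma~\ref{lem:tau}, it sends $\theta_{n,m}$ to $\tau_m$, and it sends $u^gv_{n-1}$ to $\tau_{g+2^{n-1}}$. Using \eqref{eq:frob}, we see that the two left sides become
\[
 \tau_{m+2^{n-1}}\,y_1^{2^{n-1}}=\tau_m\,t^{2^n}
 \qquad\text{and}\qquad
 \tau_{m-2^{n-1}}\,t^{2^n}=\tau_m\,y_1^{2^{n-1}}.
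\]
These are also the images of the two right sides. If $m\neq0$, then $\nu(m)\geq n$, and they are nonzero by Theorem~\ref{thm:C} and \eqref{eq:lowweight}. If $m=0$, then $\theta_{n,m}=0$. In either case Lemma~\ref{lem:degree} gives \eqref{rel:I}, and it gives $\Delta_{n,m}=\epsilon_{n,m}\kappa_{n,m}$ for some $\epsilon_{n,m}\in\{0,1\}$.

It remains to show, for $n\geq2$, that $\epsilon_{n,m}$ does not depend on $m$. We have
\[
 (u^mv_{n-1})\,\Delta_{n,0}=v_{n-1}\,\Delta_{n,m}.
\]
For the left sides of \eqref{rel:II} this is an identity in $\Pi[t,y_1,y_2,\dots]$. The right sides contribute nothing, since $\theta_{n,m}$ is divisible by $a^{2^n}$. Likewise $(u^mv_{n-1})\kappa_{n,0}=v_{n-1}\kappa_{n,m}$, and this class is nonzero by Theorem~\ref{thm:C} and \eqref{eq:lowweight}. Hence $\epsilon_{n,m}=\epsilon_{n,0}$.
\end{proof}

The remaining error term depends on the choice of generators, and it can be removed.

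\begin{prop}\label{prop:normalize}
There is an admissible sequence for which all of the relations \eqref{rel:I} and \eqref{rel:II} hold in $R$.
\end{prop}

\begin{proof}
First, $v_qy_1^{2^{q+1}-1}=0$ in $M$ for all $q$ (compare \cite[Section~9.3]{CGP}). This follows by induction, because $r_{q+1}=0$ shows that $v_qy_1^{2^q}\in I_qM$.

Relation \eqref{rel:II} always holds for $n=1$. Suppose that it holds below some $n\geq2$ and that $\epsilon_n=1$. Put $z=v_{n-1}y_1^{2^{n-1}}$, which has the same degree and weight as $y_n$. Then $2z=0$ and $z^2=0$, so $[2]_F(zx^{2^n})=0$. Hence the formula
\[
 \Fsum_{j\geq1}y_j'x^{2^j}=zx^{2^n}+_F\Fsum_{j\geq1}y_jx^{2^j}
\]
defines an admissible sequence with $y'_j=y_j$ for $j<n$ and $y_n'=y_n+z$.

This change does not affect the relations below $n$. By Lemma~\ref{lem:rn}(1), Lemma~\ref{lem:tau}, and \eqref{eq:frob}, it changes $\Delta_{n,m}$ by
\[
 (u^{m-2^{n-1}}v_0)\,z=\tau_{m-2^{n-1}+1}\,z=\tau_{m-2^{n-1}}\,t^2\,v_{n-1}y_1^{2^{n-1}-1}=\kappa_{n,m}.
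\]
So $\epsilon_n=0$ for the new sequence. We continue by induction on $n$. Each $y_j$ is changed only finitely many times, and the limiting sequence has the required properties.
\end{proof}

\section{The ring $\BPR_\bigstar\Omega^\rho S^{\rho+1}$}\label{sec:ring}

We now show that there are no further relations.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:regrade} we may take $k=1$. Let $S$ be the quotient of $\Pi[t,y_1,y_2,\dots]$ by \eqref{rel:I} and \eqref{rel:II}. Corollary~\ref{cor:comm} and Proposition~\ref{prop:normalize} give a surjection $S\to R$.

We first show that $S/aS\to R/aR=Z$ is an isomorphism. Note that every $\theta_{n,m}$ vanishes in $S/aS$. Let $K_n\subset S/aS$ be the ideal generated by the classes $u^mv_q$ with $q<n$, so that $K_n$ maps to $J_n$. In $\Pi$ we have
\[
 (u^gv_i)(u^mv_q)=v_i\cdot u^{g+m}v_q\qquad\text{for }i\geq q.
\]
It follows that $K_{q+1}/K_q$ is generated over $P[t]$ by the classes $u^mv_q$. This module is killed by each of the following:
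\begin{itemize}
\item the ideal $I_q$, which lies in $K_q$;
\item every $r_n$, by \eqref{rel:I} with $m=0$;
\item $y_1^{2^q}$, by \eqref{rel:I} with $n=q+1$;
\item $t^{2^{q+1}}$, by \eqref{rel:II} with $n=q+1$.
\end{itemize}
In the last two items we use that the terms involving $s_{q+1}$ lie in $K_q$. So $K_{q+1}/K_q$ is generated over $M/(I_q,y_1^{2^q})$ by the classes $(u^mv_q)t^l$ with $l<2^{q+1}$. By Proposition~\ref{prop:couple}(1), these map to a basis of $J_{q+1}/J_q$. Hence $K_n\cong J_n$ for all $n$. The quotient of $S/aS$ by $\bigcup K_n$ is generated over $\F_2$ by $t$ and the $y_n$, so it maps isomorphically to $Z/\bigcup J_n=\F_2[t,y_1,y_2,\dots]$. Therefore $S/aS\cong Z$.

The relations $a^{2^{q+1}-1}\cdot u^mv_q=0$ hold in $\Pi$, and hence in $S$. So we have surjections
\[
 Z[a]\big/\bigl(a^{2^{q+1}-1}\cdot u^mv_q\bigr)\longrightarrow\gr_aS\longrightarrow\gr_aR.
\]
The composite is an isomorphism by Proposition~\ref{prop:couple}(2). Thus $\gr_aS\cong\gr_aR$.

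In each weight, $S$ is a finitely generated $\Pi$-module. The $a$-adic filtration of $\Pi$ is finite in each degree, by the weight $0$ case of Proposition~\ref{prop:couple}(3). So the filtration of $S$ is finite in each degree and weight, and $S\to R$ is an isomorphism.
\end{proof}

\subsection{Consequences}
Theorem~\ref{thm:B} determines the whole Green functor. Restriction sends $a$ to zero and the other generators to the classes of the same name. The group $R^e$ is spanned by classes $u^{m-1}\res(x)$, and the transfer of such a class is $\tau_mx$, with $\tau_m$ given by Lemma~\ref{lem:tau}.

We also obtain additive extensions of unbounded length.

\begin{cor}\label{cor:order}
Let $l\geq2$, and choose $q\geq1$ with $2^{q+1}\leq l+2<2^{q+2}$. Then
\[
 2t^l=a^{2^{q+1}-2}\,v_q\,y_1^{2^q-1}\,t^{l+2-2^{q+1}}\neq0.
\]
In particular, $t^l$ has additive order $4$.
\end{cor}

\begin{proof}
We have $2=\tau_1$ and $\tau_{2^q}=a^{2^{q+1}-2}v_q$. The formula follows from $2^q-1$ applications of \eqref{eq:frob}. The right side is a basis element of $aR$, by Theorem~\ref{thm:C} and \eqref{eq:lowweight}.
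\end{proof}

\section{Proof of Lemma~\ref{lem:ann}}\label{sec:proof}

The lemma comes down to the regularity of a sequence. For the polynomials $\bar r_n$, statements of this kind go back to \cite[Lemma~4.15]{RW}; see also \cite[Section~11]{CGP}. We give a dimension count that applies to both $r_n$ and $\bar r_n$.

\begin{proof}
We write $r_i$ for the defining relations of $N$. In both cases they satisfy Lemma~\ref{lem:rn}(3). Fix $n\geq0$. Modulo $I_n$, the relations $r_1,\dots,r_n$ vanish and $r_{n+1}=v_ny_1^{2^n}$.

For $L\geq1$, let $P_L$ be the polynomial ring over $\F_2$ on $v_n,\dots,v_{n+L}$ and $y_1,\dots,y_{n+L}$. When $N=M$ and $n=0$, replace $\F_2[v_0]$ by $\Z_{(2)}$. Then $P_L$ is a regular Noetherian ring containing $r_{n+1},\dots,r_{n+L}$.

Let $\mathfrak p$ be a prime of $P_L$ containing these $L$ elements. Let $h\leq n+L$ be maximal such that $v_n,\dots,v_{h-1}\in\mathfrak p$. If $h<n+L$, then $v_h\notin\mathfrak p$. Lemma~\ref{lem:rn}(3) and induction on $j$ then give $y_j\in\mathfrak p$ for $1\leq j\leq n+L-h$. In all cases $\mathfrak p$ contains $L$ of the generators $v_i$ and $y_j$, so it has height at least $L$.

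The elements $r_{n+1},\dots,r_{n+L}$ are homogeneous of positive degree, and they generate an ideal of height $L$ in a Cohen--Macaulay ring. They therefore form a regular sequence in any order. Letting $L$ grow, we find that $v_ny_1^{2^n}$ is not a zero divisor in
\[
 C=\Bigl(\bigcup_LP_L\Bigr)\Big/(r_{n+2},r_{n+3},\dots).
\]
So neither $v_n$ nor $y_1^{2^n}$ is a zero divisor in $C$. It follows that in $N/I_n=C/(v_ny_1^{2^n})$ each of them generates the annihilator of the other.
\end{proof}

\section{Tables}\label{sec:tables}

At $p=2$, the first three polynomials defined by \eqref{eq:rn} are
\begin{gather*}
 r_1=2y_1,\qquad r_2=2y_2+v_1y_1^2,\\
 r_3=2y_3+v_1y_2^2+v_2y_1^4+2v_1^2y_1^2y_2.
\end{gather*}
The table lists some of the relations of Theorem~\ref{thm:B} in weights $2$ and $4$. We write $(2u^m)$ for the generator $u^mv_0$ of $\Pi$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
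\begin{tabular}{ccll}
\toprule
$n$&$m$&Relation \eqref{rel:I}&Relation \eqref{rel:II}\\
\midrule
$1$&$0$&$2y_1=0$&$(2u^{-2})t^2=0$\\
$1$&$2$&$(2u^2)y_1=a^2v_1t^2$&$2t^2=a^2v_1y_1$\\
$1$&$4$&$(2u^4)y_1=a^6v_2t^2$&$(2u^2)t^2=a^6v_2y_1$\\
\midrule
$2$&$0$&$2y_2+v_1y_1^2=0$&$(u^{-4}v_1)t^4+(2u^{-2})y_2=0$\\
$2$&$4$&$(2u^4)y_2+(u^4v_1)y_1^2=a^4v_2t^4$&$v_1t^4+(2u^2)y_2=a^4v_2y_1^2$\\
$2$&$8$&$(2u^8)y_2+(u^8v_1)y_1^2=a^{12}v_3t^4$&$(u^4v_1)t^4+(2u^6)y_2=a^{12}v_3y_1^2$\\
\bottomrule
\end{tabular}
\end{center}

\begin{rmk}
Two explicit extensions in the Adams $E_2$-term are given in \cite[Section~9.3]{CGP}. The first corresponds to the entry $2t^2=a^2v_1y_1$. For the second, multiply relation \eqref{rel:II} for $(n,m)=(2,4)$ by $y_1$, and substitute relation \eqref{rel:I} for $(n,m)=(1,2)$. The result is
\[
 v_1\,(y_1t^4+a^2y_2t^2)=a^4v_2y_1^3,
\]
which agrees with the formula obtained there from Massey products.
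\end{rmk}

\end{document}
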